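\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{jthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Half-plane differentials on open Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-compact Riemann surface carries a complete half-plane differential with prescribed local data on an arbitrary closed discrete set. Zeroes and poles of all orders are allowed. At a pole of order $n\geq 3$ with real period one can prescribe the first $n-2$ Laurent coefficients, and this number is optimal on every such surface. For finitely many poles of order at least three we also show that the principal parts determine a unique differential whose half-planes at the poles fill the surface. This extends theorems of Gupta and of Gupta--Wolf for closed surfaces.
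\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Euclidean half-planes, glued to each other along boundary intervals, form a Riemann surface on which the forms $dw^2$ fit together into a quadratic differential. In this paper we ask which surfaces, and which singularities, arise in this way when the surface is not compact and the singularities may be infinite in number.

We call a meromorphic quadratic differential a \textit{half-plane differential} if its flat metric is complete and a locally finite horizontal graph cuts the surface into half-planes, together with a half-infinite cylinder at each double pole (Definition \ref{defn:hpd}). On a closed surface with poles of order at least four this is the notion introduced by Gupta \cite{Gup}. If all poles are double, it is that of a Strebel differential \cite{Streb}.

The local data at a point $p$ will be a non-zero germ $q_p$ of a meromorphic quadratic differential, of any order $k_p\in\mathbb{Z}$. We call it \textit{admissible} if, in case $k_p$ is even and negative, the period $\oint\sqrt{q_p}$ around $p$ is real. This condition is necessary, because the period of a half-plane differential is a signed sum of horizontal lengths. Put $\nu_p=|k_p+2|$ if $k_p\neq-2$. If $k_p=-2$, let $\nu_p$ be any positive integer.

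\begin{thm}\label{thm:main}
Let $\Sigma$ be a non-compact Riemann surface, let $P\subset\Sigma$ be closed and discrete, and let an admissible germ $q_p$ be given at each $p\in P$. Then there is a half-plane differential $q$ on $\Sigma$, holomorphic off $P$, such that at each $p\in P$, in a coordinate $z$ centered there,
\begin{equation}\label{eq:jet}
q/q_p=1+O(z^{\nu_p}).
\end{equation}
\end{thm}

Nothing is assumed about the topology or conformal type of $\Sigma$, or about the growth of the data. At a pole of order $n\geq3$, condition (\ref{eq:jet}) fixes the coefficients of $z^{-n},\ldots,z^{-3}$. The next one cannot be added:

\begin{thm}\label{thm:sharp}
For every non-compact $\Sigma$, every $p\in\Sigma$ and every $n\geq 3$, there is a coordinate $z$ centered at $p$ in which no half-plane differential on $\Sigma$ has the form $\left(z^{-n}+O(z^{-1})\right)dz^2$.
\end{thm}

On a closed surface, Gupta \cite{Gup} proved that one can prescribe the order $n\geq4$, the period, and the modulus of the leading coefficient at finitely many poles. Gupta and Wolf then found the complete set of parameters. Say that $q$ has the \textit{principal part} of $q_p$, a germ with a pole of order $n\geq 3$, if $q-q_p$ has a pole of order at most $\lceil n/2\rceil$. This fixes the polar part of $\sqrt q$, or equivalently the first $\lfloor n/2\rfloor$ coefficients of $q$. The following is the half-plane case of \cite[Theorem 1]{GW2}; see also \cite{GW1}.

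\begin{jthm}[Gupta--Wolf]
On a closed surface of genus at least two, given admissible germs with poles of order at least three at a non-empty finite set, there is a unique half-plane differential with these principal parts and no other poles.
\end{jthm}

The differentials in Theorem \ref{thm:main} are far from unique, and have half-planes that run out to the ends of $\Sigma$. Completeness forces such half-planes whenever $P$ is finite (see \S11). If we give up completeness instead, we recover uniqueness, with only finitely many half-planes:

\begin{thm}\label{thm:fill}
Let $\Sigma$ be a non-compact Riemann surface and $P$ a non-empty finite set, with admissible germs having poles of orders $n_p\geq 3$. There is exactly one quadratic differential, holomorphic off $P$ and with these principal parts, that has a system of disjoint half-planes, $n_p-2$ at each pole, covering $\Sigma$ up to a null set. It is the unique minimizer of the regularized area (\ref{eq:area}) among the differentials that are holomorphic off $P$, integrable away from $P$, and have these principal parts.
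\end{thm}

On open surfaces, Strebel \cite{Streb} studied differentials with closed trajectories, and \v{S}ari\'c extended the Hubbard--Masur theorem to integrable differentials (see the account in \cite{SS}). The work closest to Theorem \ref{thm:main} is that of Bishop and Rempe \cite{BR}, who build every non-compact surface from equilateral triangles. They also announce a branched covering $f:\Sigma\to\C$ with two critical values, which would give the case $P=\emptyset$, with $q$ a multiple of $df^2$. Their statements do not prescribe poles or local data.

The proof of Theorem \ref{thm:main} grows a half-plane surface inside $\Sigma$, a finite number of half-planes at a time. The scheme of making an almost conformal model on a compact piece and then re-embedding it comes from \cite{BR}. Our device for matching boundary lengths is a simple relative of Bishop's quasiconformal folding \cite{Bish}, and moving boundary points along thin spikes is an idea of Forstneri\v{c} and Wold \cite{FW}. We prove the versions we need. The argument is outlined in \S5 and occupies \S\S6--9; it does not use the theorem for closed surfaces.

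Theorems \ref{thm:sharp} and \ref{thm:fill} are proved in \S10 from one length--area inequality, in the tradition of Jenkins' general coefficient theorem \cite{Jen}. Related regularizations appear in \cite{Kuz} and \cite{EO}. The existence part of Theorem \ref{thm:fill} uses the Gupta--Wolf theorem.

\section{Background}

We write $\HH$ for the upper half-plane. A \textit{natural coordinate} for $q$ is a local function $\zeta$ with $q=d\zeta^2$. We use two facts from \cite{Streb}.

\subsection*{Normal forms} (\cite[\S6]{Streb}.) For an admissible germ of order $k$, with $\nu=|k+2|$, there is a coordinate $z$ in which $q_p=d\zeta_0^2$, where
\begin{equation}\label{eq:normal}
\zeta_0=\begin{cases} z^{\nu/2} & k\geq -1,\\ ia\log z & k=-2,\\ z^{-\nu/2}+ia\log z & k\leq -3.\end{cases}
\end{equation}
Here $a$ is real, and $a=0$ if $\nu$ is odd.

\subsection*{The divergence principle} (\cite[\S16]{Streb}.) Let $q$ be holomorphic on a Riemann surface. Consider a path, free of zeroes, made of a vertical segment, a horizontal segment $\alpha$, and another vertical segment. Then every path homotopic to it with fixed endpoints is at least as long as $\alpha$. Indeed, in the universal cover almost every vertical trajectory through $\alpha$ separates the two endpoints.

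\subsection*{Quasiconformal maps} We refer to \cite{Ahl} for the standard theory. The following lemma is proved in the Appendix; compare the re-embedding step in \cite{BR}.

\begin{lem}[Correction]\label{lem:corr}
Let $\Sigma$ be non-compact, $L\subset\Sigma$ compact, $E\subset L$ finite and $m\geq1$. Let $\mu_i$ be Beltrami coefficients supported in $L$ and vanishing on a fixed neighborhood of $E$. Assume that $\sup_i\|\mu_i\|_\infty<1$ and that $\mu_i\to0$ in measure. Then there is a neighborhood $V$ of $L$ and, for large $i$, quasiconformal embeddings $w_i:V\to\Sigma$ with coefficients $\mu_i$, which converge uniformly to the identity and have the $m$-jet of the identity at each point of $E$.
\end{lem}

\section{Preliminaries}

\begin{defn}\label{defn:hpd}
Let $q\neq0$ be meromorphic on $\Sigma$, and let $\Sigma^\circ$ be the complement of its poles of order at least two. Then $q$ is a \textit{half-plane differential} if the metric $|q|$ is complete on $\Sigma^\circ$, and there is a closed, locally finite graph $\Gamma\subset\Sigma^\circ$ with horizontal edges such that each component of $\Sigma^\circ\setminus\Gamma$ is either a copy of $(\HH,dw^2)$ or a half-cylinder $(\HH/\ell\mathbb{Z},dw^2)$ surrounding a double pole.
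\end{defn}

\subsection{Pieces} Take finitely many closed half-planes and closed half-cylinders. Glue finitely many pairs of closed boundary segments or rays, with disjoint interiors, by isometries compatible with the orientations. Assume that each component of the result has non-empty boundary.

The double of this flat surface is made of finitely many half-planes and half-cylinders, so its ends are conformally punctures. Adding one point to each end of the original surface therefore gives a compact bordered Riemann surface $M$, possibly disconnected, which we call a \textit{piece}. It carries a differential $q_M$.

The added points on $\partial M$ are the \textit{tips}; they lie at infinite flat distance. A \textit{corner} is a boundary point where the flat angle is $m\pi$ with $m\geq2$. There, $q_M=d(u^m)^2$ in a conformal half-disk coordinate $u$.

\subsection{Partial solutions} Until \S10 we fix $\Sigma$, $P$ and the germs $q_p$ as in Theorem \ref{thm:main}, together with a complete Riemannian metric on $\Sigma$.

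\begin{defn}\label{defn:partial}
A \textit{partial solution} is a piece $M$ with a map $\phi:M\to\Sigma$ that extends to a holomorphic embedding of a neighborhood of $M$ in its double, such that:
\begin{enumerate}
\item $\phi$ is injective on first homology;
\item every boundary circle of $M$ contains a tip;
\item $\phi(\partial M)$ misses $P$, and $\phi_*q_M$ is holomorphic on $\phi(\inte M)\setminus P$ and satisfies (\ref{eq:jet}) at the points of $P\cap\phi(M)$.
\end{enumerate}
The empty piece is allowed.
\end{defn}

By the exact sequence of the pair, (1) says that $\Sigma\setminus\phi(M)$ has no relatively compact component. Note also that (\ref{eq:jet}) is preserved by local maps of the form $z+O(z^{\nu_p+1})$.

\section{Examples}

Two families of pieces are the building blocks of the proof.

\subsection{Cells}

\begin{lem}\label{lem:cell}
Each $p\in P$ is an interior point of arbitrarily small closed disks that are pieces, with differential holomorphic in the interior off $p$ and satisfying (\ref{eq:jet}).
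\end{lem}

\begin{proof}
Use the coordinate of (\ref{eq:normal}) and the disk $|z|\leq r$. If $k=-2$, this disk with $q_p$ itself is a half-cylinder. Otherwise put $s=(z/r)^{\nu/2}$ and take $d\zeta^2$, where
\[
\zeta=\frac{r^{\nu/2}}{s+s^{-1}}\quad(k\geq-1),\qquad
\zeta=r^{-\nu/2}(s+s^{-1})+ia\log\frac zr\quad(k\leq-3).
\]
In both cases $d\zeta/d\zeta_0=1+O(z^\nu)$. If there is no logarithm, each of the $\nu$ sectors on which $s$ ranges over an upper or lower half-disk is mapped by $\zeta$ conformally onto a half-plane.

If $a\neq0$, write $\nu=2m$ and $z=re^{-t+i\theta}$. Then
\[
\im\zeta=-2r^{-m}\sinh (mt)\sin (m\theta)-at.
\]
Take $|a|r^m<2m$. The zero set of $\im\zeta$ consists of the boundary circle and $2m$ disjoint arcs joining it to $0$. The zeroes of $d\zeta$ solve $s-s^{-1}=-iar^m/m$, so they lie on the circle. On each of the $2m$ sectors between the arcs, a branch of $\zeta$ is thus a proper unbranched map to a half-plane, and hence a conformal bijection.
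\end{proof}

\subsection{Combs}

Take closed half-planes $H_0,\ldots,H_{N-1}$, with a segment $[0,\ell_j]$ marked on $\partial H_j$. Glue the ray $[\ell_j,\infty)$ of $H_j$ to the ray $(-\infty,0]$ of $H_{j+1}$ for $j<N-1$. The resulting piece is a \textit{comb}. It is a disk with one tip, and the marked segments form a boundary arc, its \textit{base}. The nearest-point projections of the half-planes onto their segments fit together into a $1$-Lipschitz retraction of the comb, minus its tip, onto the base.

Let $S=[0,1]\times[0,\infty)\subset\C$. A comb with many teeth is almost conformal to $S$, with any length element we like on the base:

\begin{lem}\label{lem:comb}
Let $\rho$ be positive and continuous on $[0,1]$. There are combs $\Lambda_N$ and homeomorphisms $G_N:S\cup\{\infty\}\to\Lambda_N$ that take $[0,1]$ to the base and pull back its length element to $\rho(x)dx$. For large $N$ they are quasiconformal with dilatation below a universal constant, and their Beltrami coefficients tend to $0$ almost everywhere.
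\end{lem}

\begin{proof}
Define $G:S\to\overline{\HH}$ by $G(t)=\frac12-e^{-i\pi t}$ for $\im t\geq1$. Map the unit square onto the remaining half-disk as follows: use the identity on $[0,1]$, use constant speed on the other sides, and cone off from interior points. This is bi-Lipschitz on the square, so $G$ is quasiconformal. By symmetry $G(iv)=-r(v)$ and $G(1+iv)=1+r(v)$ for a single function $r$.

Let $[x]$ be the point of $[0,1]$ nearest to $x\in\mathbb{R}$. For $0\leq j<N$ set
\[
A_j(x+iy)=\frac1N\int_0^x\rho\Big(\frac{j+[\xi]}N\Big)d\xi+\frac{iy}N\,\rho\Big(\frac jN\Big).
\]
By uniform continuity of $\rho$, the dilatations of these self-maps of $\overline\HH$ tend to $1$ as $N\to\infty$, uniformly in $j$.

Let $\Lambda_N$ have $\ell_j=A_j(1)$, and put $G_N(\tau)=A_j(G(N\tau-j))\in H_j$ for $j\leq N\re\tau\leq j+1$. From either side, the point $(j+iv)/N$ goes to the point at distance $\rho(j/N)r(v)/N$ along the glued ray. So $G_N$ is a homeomorphism, and it has the required values on the base. Its dilatation is at most that of $G$ times $1+o(1)$, and is $1+o(1)$ where $\im\tau>1/N$.
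\end{proof}

\section{Outline of the proof}

Theorem \ref{thm:main} will follow by iterating the next proposition.

\begin{prop}[Enlargement]\label{prop:enl}
Let $(M,\phi)$ be a partial solution, $K\subset\Sigma$ a compact set, $C\subset M$ a compact set without tips, and $R,\epsilon>0$. There is a partial solution $(M',\phi')$, with $M'$ connected and obtained by gluing further pieces to $\partial M$, such that:
\begin{enumerate}
\item[(a)] $K\subset\phi'(\inte M')$;
\item[(b)] $\phi'$ is $\epsilon$-close to $\phi$ on $C$, and has the same $\nu_p$-jet as $\phi$ at $\phi^{-1}(p)$ for each $p\in P\cap\phi(M)$;
\item[(c)] $C\subset\inte M'$, and the flat distance from $C$ to $\partial M'$ is at least $R$.
\end{enumerate}
\end{prop}

\textbf{Step 1.} \textit{(Pushing out the tips)} We add cells at the new points of $P$. A tip can never become an interior point, so we move the tips out of a large domain $Y$ along thin spikes.

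\textbf{Step 2.} \textit{(Filling with combs)} We cut the rest of $Y$ into disks and replace each disk by a comb whose base lengths match those of its neighbors. This gives $M'$, with an almost conformal map to $\Sigma$.

\textbf{Step 3.} \textit{(A conformal correction)} Lemma \ref{lem:corr} makes this map conformal without changing the flat structure or the jets. This proves the proposition.

\textbf{Step 4.} \textit{(The limit)} The union of the successive pieces is complete by (c), and is conformally $\Sigma$ by (a) and (b).

\section{Step 1: Pushing out the tips}

Identify $M$ with $\phi(M)$. Choose a connected, smoothly bounded domain $Y\Subset\Sigma$ containing $K\cup M$, such that $\partial Y$ misses $P$ and $\Sigma\setminus\overline Y$ has no relatively compact component. Add to $M$ disjoint cells in $Y\setminus M$, one at each of the finitely many points of $P\cap Y\setminus M$. Call the resulting piece $M_+$. Its complement still has no relatively compact component.

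Let $a_1,\ldots,a_l$ be the tips of $M_+$, together with one point, not a corner, on each boundary circle that has no tip. Such circles occur only on the new cells.

Every component of $Y\setminus M_+$ is adjacent to $\partial Y$, and this remains true after cutting along an arc that ends on $\partial Y$. We can therefore join the points $a_i$ to $\partial Y$, one after another, by disjoint arcs in the complement of $M_+$. Prolonging and thickening these arcs gives disjoint smooth orientation-preserving embeddings
\[
\kappa_i:B=[-2,1]\times[-1,1]\to\Sigma,
\]
whose images avoid $P$ and the corners, with $\kappa_i(0)=a_i$ and
\[
\kappa_i^{-1}(M_+)=B\cap\{\re t\geq0\},\qquad \kappa_i^{-1}(\overline Y)=B\cap\{\re t\geq-\tfrac12\}.
\]
Put $L=\overline Y\cup\bigcup_i\kappa_i(B)$. These choices are now fixed.

For small $\delta>0$ we define $g_\delta:M_+\to L$. It is the identity except near the points $a_i$ and the corners.

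\subsection*{Spikes} Fix a smooth cutoff $0\leq\chi\leq1$, equal to $1$ for $|t|\leq\frac14$ and to $0$ for $|t|\geq\frac12$. In the chart $\kappa_i$ set
\[
g_\delta(t)=t+\delta\chi(t)\log\big(t+e^{-1/\delta}\big).
\]
This takes values in $B$, sends $0$ to $-1$, and changes imaginary parts by less than $2\delta$.

Up to an error $O(\delta)$, its differential is multiplication by the complex number $1+\delta\chi(t)/(t+e^{-1/\delta})$, whose real part is at least $1$. The symmetric part of the differential is thus positive definite on a convex set, so $g_\delta$ is a smooth embedding. Its dilatation in the coordinate $t$ is $1+O(\delta)$. Hence its dilatation on $\Sigma$ is bounded independently of $\delta$.

On the boundary line, $\re g_\delta(iy)=\delta\chi(iy)\log|iy+e^{-1/\delta}|$. This equals $-\frac12$ at exactly two points $y=\pm y_\delta$, where it has non-zero derivative, and $y_\delta\to0$. So the spike crosses $\partial Y$ transversally, and its part outside $Y$ is a disk attached along one arc.

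\subsection*{Corners} At a corner with $q_M=d(u^m)^2$, set $g_\delta(u)=\delta\beta(|u|/\delta)\,u/|u|$. Here $\beta$ is a fixed smooth function with $\beta'>0$ on $(0,\infty)$, such that $\beta(r)=r^m$ near $0$ and $\beta(r)=r$ for $r\geq1$. This is a self-map of the half-disk, with dilatation independent of $\delta$. Near the corner, the flat length $|u|^m$ is a constant multiple of $|g_\delta(u)|$.

\begin{lem}\label{lem:push}
For small $\delta$, the set $N_\delta=g_\delta(M_+)$ is smoothly bounded, and:
\begin{enumerate}
\item no boundary circle of $N_\delta$ lies in $Y$, and $Z_\delta=\overline Y\cup N_\delta$ deformation retracts to $\overline Y$;
\item on $\partial N_\delta\cap\overline Y$, the flat length element transported by $g_\delta$ has a positive continuous density;
\item $g_\delta\to\mathrm{id}$ uniformly on $C$, and $g_\delta$ is the identity on a fixed neighborhood of $P\cap Y$;
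\item the maps $g_\delta$ have uniformly bounded dilatation, and the Beltrami coefficient of $g_\delta^{-1}$, extended by zero, tends to $0$ in measure.
\end{enumerate}
\end{lem}

\begin{proof}
Only the last assertion has not been checked. Outside the $r$-neighborhoods of the $a_i$ and the corners, $g_\delta\to\mathrm{id}$ in $C^1$. The images of those neighborhoods have area $O(r+\delta)$. Let $\delta\to0$ and then $r\to0$.
\end{proof}

\section{Step 2: Filling with combs}

Fix a small $\delta$. By Lemma \ref{lem:push}(1), every boundary circle of the closure of $Y\setminus N_\delta$ contains an arc of $\partial Y$. We can therefore cut this surface into closed disks $W_i$ along finitely many disjoint smooth arcs, with both ends on $\partial Y\setminus N_\delta$. Include among the cuts, for each component of $\partial Y$, a short one that cuts off a half-disk along that component.

The sides of each $W_i$ are alternately \textit{outer} (arcs of $\partial Y$) and \textit{inner} (arcs of $\partial N_\delta$, or banks of cuts). Choose conformal homeomorphisms
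\[
\tau_i:W_i\to S\cup\{\infty\}
\]
such that $\infty$ and both vertical sides of $S$ correspond to part of a single outer side.

Shorten each cut, and each arc of $\partial N_\delta\cap\overline Y$, slightly at both ends. For the latter arcs, remove the images of $y_\delta\leq|y|<2y_\delta$. We call the shortened arcs \textit{seams}, and the closures of the removed bits \textit{slits}. We may take all slits to lie within $o(1)$ of $\partial Y$ as $\delta\to0$.

Give each seam on $\partial N_\delta$ the flat length element transported by $g_\delta$, and each other seam any smooth length element. A conformal map is $C^1$ with non-zero derivative along smooth boundary arcs \cite[Chapter 3]{Pom}. So, by Lemma \ref{lem:push}(2), $\tau_i$ carries these length elements to a positive continuous density on finitely many disjoint closed intervals in $(0,1)$. Extend it to a positive continuous function $\rho_i$ on $[0,1]$.

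Apply Lemma \ref{lem:comb} to each $\rho_i$, and identify $W_i$ with the resulting comb by $G_N\circ\tau_i$. Glue $M_+$ and the combs along the seams as they meet in $\Sigma$, leaving the slits open. The length elements agree, so the gluings are isometries and the result is a piece $M'$.

There is a continuous map $g:M'\to Z_\delta$, equal to $g_\delta$ on $M_+$ and to $(G_N\circ\tau_i)^{-1}$ on the combs. It closes up the slits and is otherwise injective. In particular it is a homotopy equivalence, and $M'$ is connected. On $\inte M'$ it is a quasiconformal embedding, since the seams are removable.

We choose $N=N(\delta)$ so large that the following holds, by Lemmas \ref{lem:comb} and \ref{lem:push}:
\begin{equation}\label{eq:small}
\begin{gathered}
\text{the dilatation of $g$ is bounded independently of $\delta$, and the}\\
\text{Beltrami coefficient of $g^{-1}$ tends to $0$ in measure as $\delta\to0$.}
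\end{gathered}
\end{equation}

The boundary circles of $M'$ correspond to the components of $\partial Y$. Each of them contains a tip, namely that of the comb replacing the small half-disk. No new poles appear in the interior, since the total angle at an interior point of a seam or of a glued ray is at least $2\pi$.

\begin{lem}\label{lem:far}
For small $\delta$, property (c) of Proposition \ref{prop:enl} holds.
\end{lem}

\begin{proof}
Let $D$ be the smaller of $R$ and the flat distance to $C$ on $M$, and let $D=R$ on the new cells. Every $a_i$ lying on $M$ is a tip. So for small $\delta$ we have $D=R$ on the arcs $|y|\leq2y_\delta$, which make up the unglued part of $\partial M_+$.

On the base of each comb, $D$ is already defined on the seams shared with $M_+$, and equals $R$ at their endpoints. Set $D=R$ on the rest of the base, and extend $D$ to the comb by the retraction of \S4.2. These definitions agree across all seams. The resulting function is $1$-Lipschitz along paths in $M'$, vanishes on $C$, and equals $R$ on $\partial M'$.
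\end{proof}

\section{Step 3: A conformal correction}

\begin{proof}[Proof of Proposition \ref{prop:enl}]
Fix a compact neighborhood $K'\subset Y$ of $K$. For small $\delta$ it misses the slits, so $K'\subset g(\inte M')$.

Let $M''$ be a thin open neighborhood of $M'$ in its double. A radial compression of annular collars gives a $(1+\delta)$-quasiconformal homeomorphism $\sigma:M''\to\inte M'$. We take the collars so thin that $\sigma$ is the identity on $C$, on $g^{-1}(K')$, and on a fixed neighborhood of $P\cap Y$ in $M_+$.

Let $\mu_\delta$ be the Beltrami coefficient of $(g\circ\sigma)^{-1}$, extended by zero. By (\ref{eq:small}), along a sequence $\delta\to0$ these coefficients satisfy the hypotheses of Lemma \ref{lem:corr}, with the fixed set $L$, with $E=P\cap Y$, and with $m\geq\nu_p$ for all $p\in E$. Let $w_\delta$ be the resulting embeddings. Then
\[
\phi'=w_\delta\circ g\circ\sigma:M''\to\Sigma
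\]
is a holomorphic embedding. We check the required properties for small $\delta$.

On $M'$ the map $\phi'$ is homotopic to $g$. Since $\overline Y\subset\Sigma$ is injective on first homology, condition (1) of Definition \ref{defn:partial} holds. Condition (2) was verified in \S7.

Near $E$ we have $\phi'=w_\delta$, which has the $m$-jet of the identity. Moreover $w_\delta(L)$ misses $P\setminus E$, a closed set disjoint from $L$. This gives condition (3) and the second half of (b). The first half of (b) holds because $g_\delta$ and $w_\delta$ tend to the identity uniformly on $C$ and on $L$, respectively.

Finally, $\phi'(\inte M')$ contains $w_\delta(K')$, which contains $K$ by a degree argument. This is (a), and (c) is Lemma \ref{lem:far}.
\end{proof}

\section{Step 4: A limiting half-plane surface}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Exhaust $\Sigma$ by compact sets $K_n$. Starting from the empty piece, we construct partial solutions $(M_n,\phi_n)$ with $M_n\subset M_{n+1}$ and $K_n\subset\phi_n(\inte M_n)$.

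Given $(M_n,\phi_n)$, choose a compact set $C_n\subset M_n$ without tips that contains:
\begin{itemize}
\item $C_{n-1}$ and a neighborhood of $\phi_n^{-1}(K_n)$;
\item for each $m\leq n$, the $n$-th set of a fixed compact exhaustion of $M_m$ minus its tips.
\end{itemize}
Choose $0<\eta_n\leq\eta_{n-1}/2$ such that the image of any continuous map $C_n\to\Sigma$ within $\eta_n$ of $\phi_n$ contains $K_n$. This is possible by a degree argument. Apply Proposition \ref{prop:enl} with $K=K_{n+1}$, $C=C_n$, $R=n$ and $\epsilon=\eta_n/2$ to obtain $(M_{n+1},\phi_{n+1})$.

The union $M_\infty=\bigcup_n\inte M_n$ is a connected Riemann surface. The maps $\phi_n$ converge locally uniformly to a holomorphic map $\phi:M_\infty\to\Sigma$ that is within $\eta_n$ of $\phi_n$ on $C_n$. Hence $\phi$ is onto, and by Hurwitz's theorem it is injective.

Push the common differential of the pieces forward by $\phi$ to obtain $q$. It is holomorphic off $P$. By (b) the jets at the points over $P$ do not change once they are defined, so $q$ satisfies (\ref{eq:jet}).

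By (c), each point of $M_m$ other than a tip is interior to some later piece. Subsequent gluings do not affect that interior. Thus $M_\infty$ is a locally finite union of entire closed half-planes and half-cylinders, together with the poles. Their boundaries form the graph $\Gamma$.

It remains to check completeness. Take $x_0\in C_1$, not a pole. By (c), no path of flat length less than $n$ from $x_0$ reaches $\partial M_{n+1}$. So the closed ball of radius $n-1$ about $x_0$ in $M_\infty$ is the corresponding ball in $M_{n+1}$. It is compact, because $M_{n+1}$ consists of finitely many closed half-planes and half-cylinders. Hence the metric is complete.
\end{proof}

\section{A length--area inequality}

In this section $\Sigma$ is any Riemann surface, $P$ is finite, and the $q_p$ are admissible germs with poles of orders $n_p=\nu_p+2\geq3$. All differentials are meromorphic near $P$ with these principal parts. We abbreviate $\nu_p$ to $\nu$.

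\subsection{Systems of half-planes} Inverting the branches of $\pm\zeta_0$ in (\ref{eq:normal}) gives $\nu$ cyclically ordered maps at each pole,
\[
e_j:\{|w|>R_0,\ -\tfrac\pi4<\arg w<\tfrac{5\pi}4\}\to\Sigma\setminus P,\qquad e_j^*q_p=dw^2.
\]
Near the positive real axis they satisfy $e_j(w)=e_{j+1}(b_j-w)$, with $b_j$ real. The images of the upper half-plane portions tile a punctured neighborhood of $p$. Sums over $j$ will run over all sectors at all poles.

If $q$ has the principal part of $q_p$, then $e_j^*q=(1+O(|w|^{-1-1/\nu}))dw^2$. So $e_j^*q$ has a natural coordinate
\begin{equation}\label{eq:nat}
w+\psi_j(w),\qquad \psi_j=O(|w|^{-1/\nu}),\quad \psi_j'=O(|w|^{-1-1/\nu}).
\end{equation}

\begin{defn}
A \textit{system of half-planes} for $q$ is a family of conformal embeddings $f_j:\HH\to\Sigma\setminus P$, one for each sector, with disjoint images, such that $f_j^*q=dw^2$ and
\[
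f_j(w)=e_j(w+ic_j+o(1))\quad\text{as } w\to\infty,
\]
with $c_j$ real. We write $H$ for the union of the images. We say that $q$ \textit{fills} a domain if it is holomorphic there off $P$, and has a system for which $H$ is a subset of full measure in the domain.
\end{defn}

For large $w$, the map $f_j$ is $e_j$ composed with the inverse of (\ref{eq:nat}) and a translation.

A half-plane differential has a system at each pole of order at least three, and it satisfies
\begin{equation}\label{eq:adj}
c_j+c_{j+1}=0.
\end{equation}
To see this, index by their heights the germs of horizontal rays that tend to $p$ between sectors $j$ and $j+1$. Almost every such ray lies in a half-plane of $\Sigma^\circ\setminus\Gamma$, and that half-plane contains the germs for an open half-line of heights. By disjointness there are exactly two such half-lines, $(y_0,\infty)$ and $(-\infty,y_0)$. They give $f_j$ and $f_{j+1}$, with $c_j=y_0=-c_{j+1}$.

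\subsection{Regularized area} For large $T$ let $Q_T=[-e^T,e^T]\times[0,T]$, and let $\Sigma_T$ be the complement in $\Sigma\setminus P$ of the sets $e_j(\overline\HH\setminus Q_T)$. If $q$ is measurable and integrable away from $P$, define
\begin{equation}\label{eq:area}
\mathcal A(q)=\lim_{T\to\infty}\Big(\int_{\Sigma_T}|q|-2Te^T\sum_{p\in P}\nu_p\Big).
\end{equation}
The limit exists and is finite. Indeed, in sector $j$ the area density is $1+2\re\psi_j'+|\psi_j'|^2$. The last term is integrable. Integrating first in the horizontal direction, the middle term contributes a constant plus $O(Te^{-T/\nu})$.

\begin{lem}\label{lem:la}
Let $q$, meromorphic on an open set containing $P$, have a system of half-planes. Let $q'$ be holomorphic on $\Sigma\setminus P$, with the same principal parts. Then
\[
\int_H\big(|q'|^{1/2}-|q|^{1/2}\big)^2\leq\liminf_{T\to\infty}\int_{H\cap\Sigma_T}\big(|q'|-|q|\big).
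\]
\end{lem}

\begin{proof}
Put $F_j=|q'/q|^{1/2}\circ f_j$, so that $F_j=1+O(|w|^{-1-1/\nu})$ at infinity. Write $X=e^T$, and take $0<y\leq T$.

Consider the path $f_j(x+iy)$, $|x|\leq X$. In the natural coordinate (\ref{eq:nat}) of $q'$, the real parts of its endpoints differ by $2X+O(X^{-1/\nu})$. Join these endpoints, in that coordinate, by two vertical segments and a horizontal one at height $X$. The new path is homotopic to the old one in $\Sigma\setminus P$, since both are homotopic to a large arc in $f_j(\HH)$. The divergence principle gives
\[
\int_{-X}^X F_j(x+iy)\,dx\geq2X-O(X^{-1/\nu}).
\]
Hence $\int_{Q_T}(F_j-1)\geq-o(1)$. Since $(F_j-1)^2=(F_j^2-1)-2(F_j-1)$,
\[
\int_{Q_T}(F_j-1)^2\leq\int_{Q_T}(F_j^2-1)+o(1).
\]

Bounded subsets of $\HH$ have images that stay away from $P$, which is at infinite $q$-distance. Therefore $f_j^{-1}(\Sigma_T)$ differs from $Q_T$ only within a bounded distance of the top and vertical sides. The integral of $|F_j^2-1|$ over that region is $O(T^{-1/\nu})$. Summing over $j$ and letting $T\to\infty$ proves the lemma.
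\end{proof}

\subsection{Optimality of the local data}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The universal cover $\widetilde\Sigma$ is the disk or the plane. Let $z$ be its coordinate, with $0$ lying over $p$. Suppose a half-plane differential as in the statement exists. Its lift $q$ is a half-plane differential on $\widetilde\Sigma$, so it has a system of half-planes at $0$ satisfying (\ref{eq:adj}).

We apply Lemma \ref{lem:la} on the surface $\C$, with $P=\{0\}$ and $q'=q_p=z^{-n}dz^2$. The metric $|q'|$ is a cone of $\nu$ half-planes with vertex at $z=\infty$. So all $b_j$ vanish, and $\C_T$ has $q'$-area $2\nu Te^T$.

Since $q/q'=1+O(z^{\nu+1})$, we have the improved estimate
\[
f_j(w)=e_j\big(w+ic_j+O(|w|^{-1-2/\nu})\big).
\]
Thus $f_j^{-1}(\C_T)$ differs from $[-e^T,e^T]\times(0,T-c_j]$ by a set of area $O(T^{-2/\nu})$. As $\sum c_j=0$, the $q$-area of $H\cap\C_T$ is $2\nu Te^T+o(1)$.

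The right-hand side in Lemma \ref{lem:la} is therefore at most $0$. So $|q|=|q'|$ on $H$, and hence $q=q'$ on $\widetilde\Sigma$. But $|q'|$ is incomplete on both the punctured disk and the punctured plane, a contradiction.
\end{proof}

\subsection{Filling differentials}

Suppose $q$ fills a domain $\Omega\supset P$, and extend it by zero. It is integrable away from $P$, since only bounded parts of the half-planes lie outside a neighborhood of $P$. Let $q'$ be holomorphic on $\Omega\setminus P$, measurable on $\Sigma$, and integrable away from $P$. Apply Lemma \ref{lem:la} on $\Omega$ and add $\int_{\Sigma\setminus\Omega}|q'|$ to both sides. This gives
\begin{equation}\label{eq:gap}
\int_\Sigma\big(|q'|^{1/2}-|q|^{1/2}\big)^2\leq\mathcal A(q')-\mathcal A(q).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fill}]
Uniqueness and the extremal property follow from (\ref{eq:gap}) with $\Omega=\Sigma$. We prove existence in four steps.

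\textit{Approximations.} Exhaust $\Sigma$ by relatively compact, analytically bounded domains $\Omega_k\supset P$. We may assume that their doubles have genus at least two, by deleting two small disks from each $\Omega_k\setminus\overline{\Omega}_{k-1}$. On the double of $\Omega_k$, apply the Gupta--Wolf theorem to the given germs and their mirror images.

By uniqueness the resulting differential is symmetric. A half-plane at a point of $P$ is disjoint from its mirror image, so it misses $\partial\Omega_k$. Hence the restriction $q_k$ fills $\Omega_k$, with a system $f_{k,j}$ satisfying (\ref{eq:adj}). Extend $q_k$ by zero.

\textit{A comparison differential.} There is a differential $q_*$, holomorphic off $P$ and integrable away from $P$, with the given principal parts. If $\Sigma$ is $\C$ or $\C^*$, take the sum of the polar terms of order at least three of the $q_p$. Otherwise $\Sigma$ is covered by the disk. Take a rational differential that has the polar part of $q_p$ at one lift of each $p$, and no other poles in the closed disk, and let $q_*$ be its Poincar\'e series.

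By (\ref{eq:gap}), applied first to $(q_1,q_k)$ and then to $(q_k,q_*)$,
\[
\int_\Sigma\big(|q_k|^{1/2}-|q_1|^{1/2}\big)^2\leq\mathcal A(q_k)-\mathcal A(q_1)\leq\mathcal A(q_*)-\mathcal A(q_1).
\]
So a subsequence of the $q_k$ converges locally uniformly on $\Sigma\setminus P$ to some $q$. By the maximum principle, $q$ has the given principal parts and the estimates (\ref{eq:nat}) are uniform in $k$.

\textit{The half-planes converge.} On the double, the boundary of each half-plane contains a zero; otherwise the double would be a sphere. The $q_k$ have no zeroes in a fixed neighborhood of $P$. Hence the constants $c_{k,j}$ are bounded above, and by (\ref{eq:adj}) they are bounded.

Pass to a subsequence along which they converge. Then $f_{k,j}(w)$ converges for $|w|$ larger than a fixed constant, and tends to the pole as $w\to\infty$, uniformly in $k$. The $f_{k,j}$ form a normal family: either $\Sigma\setminus P$ is hyperbolic, or they are univalent maps into $\C^*$. So they converge on $\HH$. By Hurwitz's theorem the limits $f_j$ are embeddings with disjoint images, and they form a system of half-planes for $q$.

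\textit{The limit fills.} Let $K\subset\Sigma\setminus(P\cup H)$ be compact. There is an $R$ such that, for every $\eta>0$ and all large $k$,
\[
f_{k,j}^{-1}(K)\subset\{|w|\leq R,\ \im w<\eta\}.
\]
Since $q_k$ fills $\Omega_k$, we get $\int_K|q_k|\leq2R\eta\sum_p\nu_p$. Letting $k\to\infty$ and then $\eta\to0$ shows that $K$ is a null set. Hence $q$ fills $\Sigma$.
\end{proof}

\section{Applications and questions}

\subsection{Infinitely many punctures} Taking only double poles in Theorem \ref{thm:main} gives an existence theorem of Strebel type.

\begin{cor}
Let $P$ be a closed discrete subset of a non-compact Riemann surface $\Sigma$, and let $\ell_p>0$ be given for $p\in P$. Then $\Sigma\setminus P$ is conformally a complete flat surface obtained by a locally finite gluing of half-planes and of one half-infinite cylinder of circumference $\ell_p$ around each $p$.
\end{cor}

\subsection{Non-uniqueness} In Theorem \ref{thm:main} one may add to $P$ any further points, keeping it closed and discrete, and prescribe arbitrary non-zero values of $q$ there. So, in contrast with the closed case, a solution always has infinitely many free parameters.

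\subsection{Half-planes that belong to no pole} In a half-plane differential, the closure of a half-plane or half-cylinder attached to a pole is compact. Finitely many of these cannot cover a non-compact surface. Thus for finite $P$ the additional half-planes in Theorem \ref{thm:main} are unavoidable, and the differential of Theorem \ref{thm:fill} is never complete.

For infinite $P$ we have not settled the version without completeness:

\begin{ques}
Given admissible principal parts on an infinite closed discrete set, is there always a differential whose half-planes at the poles cover the surface up to a null set?
\end{ques}

\appendix
\section{Proof of the correction lemma}

By \cite{GN} there is a holomorphic function $z:\Sigma\to\C$ without critical points. Use it to define $\partial$, $\bar\partial$ and area, and to regard Beltrami coefficients as functions. Write $D_\mu=\bar\partial-\mu\partial$.

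Fix a smoothly bounded domain $\Omega\Subset\Sigma$ containing $L$. Let $\mathcal C$ and $\mathcal S=\partial\mathcal C$ be the planar Cauchy and Beurling transforms. Fix $s>2$ with $\|\mathcal S\|_{L^s}\sup_i\|\mu_i\|_\infty<1$ (see \cite{Ahl}).

The operator $\bar\partial:W^{1,s}(\Omega)\to L^s(\Omega)$ has a bounded right inverse $T$: put $Th=4\partial u$, where $\Delta u=h$ and $u=0$ on $\partial\Omega$.

\subsection*{Uniform right inverses} Cover $\overline\Omega$ by finitely many disks $U_\alpha$ on which $z$ is a coordinate, with a subordinate partition of unity $\chi_\alpha$. A subscript $\alpha$ on $h$ or $\mu$ denotes restriction to $U_\alpha\cap\Omega$, extended by zero. For $\mu=\mu_i$ or $\mu=0$ put
\[
J_{\mu,\alpha}h=\mathcal C(I-\mu_\alpha\mathcal S)^{-1}h_\alpha,\qquad J_\mu=\sum_\alpha\chi_\alpha J_{\mu,\alpha}.
\]
These operators are uniformly bounded from $L^s$ to $W^{1,s}$, and
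\[
D_\mu J_\mu=I+R_\mu,\qquad R_\mu=\sum_\alpha(D_\mu\chi_\alpha)J_{\mu,\alpha}.
\]
The operator $R_0$ is compact on $L^s(\Omega)$.

Choose $2<s'<s$ and define $r$ by $1/s'=1/s+1/r$. H\"older's inequality gives $\|\mathcal C(\mu_\alpha h)\|_\infty\leq c\|\mu\|_r\|h\|_s$, and $\|\mu_i\|_r\to0$. Since
\[
J_{\mu,\alpha}-J_{0,\alpha}=\mathcal C\mu_\alpha\mathcal S(I-\mu_\alpha\mathcal S)^{-1},
\]
it follows that $J_{\mu_i,\alpha}\to J_{0,\alpha}$ in norm as operators from $L^s$ to $L^\infty$. As also $\|\mu_i\|_s\to0$, we get $R_{\mu_i}\to R_0$ in norm on $L^s$. Now
\[
D_{\mu_i}(J_{\mu_i}-TR_0)=I+(R_{\mu_i}-R_0)+\mu_i\,\partial TR_0 .
\]
The last term tends to $0$ in norm, because $\partial TR_0$ is compact and multiplication by $\mu_i$ tends to $0$ strongly. So for large $i$ the operators $D_{\mu_i}$ have uniformly bounded right inverses $T_i:L^s\to W^{1,s}$.

\subsection*{Jets} For $h$ holomorphic on $\Sigma$, the function $h_i=h+T_i(\mu_i\partial h)$ solves $D_{\mu_i}h_i=0$ and tends to $h$ uniformly on $\Omega$. It is holomorphic on a fixed neighborhood of $E$, so its jets there converge as well.

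Choose finitely many holomorphic functions $h^a$ on $\Sigma$ whose $m$-jets at $E$ form a basis of the space of all such jets. Subtract from $z_i$ a linear combination of the $h^a_i$, with coefficients tending to $0$. This yields solutions $\xi_i$ of $D_{\mu_i}\xi_i=0$ that tend to $z$ uniformly and have the same $m$-jets as $z$ at $E$.

\subsection*{The embeddings} For large $i$, let $w_i(x)$ be the unique point near $x\in\Omega$ with $z(w_i(x))=\xi_i(x)$. The maps $w_i$ solve the Beltrami equation for $\mu_i$, have the required jets, and converge uniformly to the identity.

Let $L\subset V\Subset\Omega$. For large $i$, all preimages of a point $y\in w_i(V)$ lie in a small disk about $y$, on which $w_i$ has degree one over $y$. A non-constant solution of a Beltrami equation has positive local degree at every point. So there is exactly one preimage, and $w_i$ is an embedding on $V$. \qed

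\end{document}
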